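\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Matching and stable signed expansions with an application to a question of Schwartz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $g\ge2$ let $d_g(m,n)$ be the minimal weight of a signed base $g$ expansion of $m-n$. R.~E.~Schwartz asked whether $(\Z,d_2)$ and $(\Z,d_3)$ are quasi-isometric. We prove that they are: every $(\Z,d_g)$ admits a bi-Lipschitz bijection onto the infinite Hamming cube. The proof uses an interval map with matching to produce expansions in which adding a power of $g$ changes only boundedly many digits. We further show that the same conclusion holds for a mixed radix precisely when the radices are bounded, and that it holds for the word metrics given by a hyperbolic toral automorphism or by a Pisot unit recurrence, such as the Fibonacci numbers.
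\end{abstract}
\maketitle

\section{Introduction}
A \emph{signed expansion} of an integer $n$ in base $g\ge2$ is a finite sum $n=\sum_{k\ge0}b_kg^k$ with integer digits $b_k$, and its \emph{weight} is $\sum_k|b_k|$. The weight governs the number of additions in a multiplication by $n$, so expansions of small weight have long been studied in computer arithmetic and cryptography. Booth \cite{Bo} introduced a signed binary recoding, Reitwiesner \cite{Re} proved that the expansion without adjacent non-zero digits has minimal weight, and Frougny and Steiner \cite{FS} treated Pisot bases and the Fibonacci numbers.

\vskip .2cm
The minimal weight is also a geometric quantity. If $d_g(m,n)$ denotes the minimal weight of an expansion of $m-n$, then $d_g$ is the word metric on $\Z$ for the infinite generating set $\{g^k:k\ge0\}$. Nathanson studied these metrics in \cite{Na1,Na2,Na3} and recorded the following question of Richard E.~Schwartz:
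\begin{center}
\emph{Are the metric spaces $(\Z,d_2)$ and $(\Z,d_3)$ quasi-isometric?}
\end{center}
Recall that a map is a \emph{quasi-isometry} if it distorts distances by at most a multiplicative and an additive constant and every point of the target is within a fixed distance of its image. In \cite{Na2} it is shown that the identity map from $(\Z,d_g)$ to $(\Z,d_{g'})$ is bi-Lipschitz if and only if $g$ and $g'$ have a common power. For arbitrary maps the usual counting invariants are of no use, since all balls of radius one are infinite. These Cayley graphs are studied further in \cite{BLPY}, and \cite{LV} considers them as coarse groups, where maps have to respect addition up to a bounded error. We are not aware of an earlier answer to the question.

\vskip .2cm
Signed binary expansions were approached dynamically by Dajani and Kalle \cite{DK} and, with random maps, by Dajani, Kalle and Maggioni \cite{DKM}. Their main tool is \emph{matching}: the orbits that start on the two sides of a discontinuity merge after finitely many steps. All later contributions of the two orbits then cancel. In \cite{DKM} this turns an infinite series for an invariant density into a finite sum, from which the frequency of the digit 0 is estimated.

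\vskip .2cm
In this article we use the same cancellation to compare the expansions of neighbouring integers, and we answer the question of Schwartz in the affirmative. Our main result, Theorem~\ref{t:main}, is that for every $g\ge2$ there is a bi-Lipschitz bijection from $(\Z,d_g)$ onto the \emph{infinite cube} $Q$, the set of finitely supported sequences of zeros and ones with the Hamming metric. More generally, the word metric of a sequence $1=a_0\mid a_1\mid a_2\mid\cdots$ has this property exactly when the ratios $a_{k+1}/a_k$ are bounded. In Theorems~\ref{t:toral} and~\ref{t:pisot} we obtain the same conclusion for hyperbolic matrices and for Pisot unit recurrences. So the powers of $2$, the powers of $3$ and the Fibonacci numbers all give $\Z$ the same geometry up to a bi-Lipschitz bijection.

\vskip .2cm
The difficulty lies in the carries: adding one generator can change arbitrarily many digits, both in the ordinary expansion and in Reitwiesner's. This does not happen for an expansion generated by a suitable map with matching, whose merged orbit never returns to a discontinuity. We deduce that $(\Z,d_g)$ is a direct factor of $Q$. A second argument shows that $Q$ is a direct factor of $(\Z,d_g)$, and we conclude with the decomposition method of Pe\l czy\'nski \cite{Pe} from Banach space theory. Along the way we use the bracket description \cite{GK} of the symmetric chains of \cite{BTK}, whose Lipschitz behaviour on finite cubes was exploited by Benjamini, Cohen and Shinkar \cite{BCS}. All the facts we need are proved below.

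\vskip .2cm
The paper is organised in the following way. In the second section we define stable expansions and switches, give two examples, and prove that a word metric that has both is equivalent to the cube. The third section applies this to integer bases and answers the question. The fourth section treats hyperbolic matrices and Pisot recurrences, and the last one contains some remarks.

\section{Stable expansions}

\subsection{The definition of stable expansions and switches}
For metric spaces $M,M'$ we write $M\simeq M'$ if there is a bijection $M\to M'$ that is Lipschitz and has a Lipschitz inverse. Products carry the sum of the metrics and subsets carry the induced metric. Let $L$ be the group of finitely supported integer sequences with the $\ell^1$ metric. In $L$ and in $Q$ we allow any countably infinite index set.

Let $G$ be an abelian group and let $S=(s_i)_{i\in I}$ be a countably infinite family of generators. Set
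\[
\mathrm{ev}:L\to G,\quad \mathrm{ev}(b)=\sum_{i\in I}b_is_i,\qquad d_S(m,n)=\min\{\|b\|_1:\mathrm{ev}(b)=m-n\}.
\]
The map $\mathrm{ev}$ is $1$-Lipschitz. To check that a map on $(G,d_S)$ is Lipschitz it suffices to compare the images of $n$ and $n+s_i$.

\begin{defn}[Stable expansion]
A \emph{stable expansion} for $(G,S)$ is a Lipschitz map $D:G\to L$ with $\mathrm{ev}(D(n))=n$ for all $n\in G$.
\end{defn}

\begin{defn}[Switches]
A \emph{system of switches} for $(G,S)$ consists of a countably infinite set $J$, generators $t_j\in S$ for $j\in J$, and a map $\pi:G\to\{0,1,*\}^J$, such that the following hold.
\begin{itemize}
\item[(s1)] For each $n$ we have $\pi_j(n)=0$ for all but finitely many $j$.
\item[(s2)] The map $\pi$ is Lipschitz for the Hamming metric.
\item[(s3)] We have $\pi_j(n)=0$ if and only if $\pi_j(n+t_j)=1$, and in that case $\pi_i(n+t_j)=\pi_i(n)$ for all $i\ne j$.
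\end{itemize}
\end{defn}

One can think of $\pi_j(n)$ as a switch that is off, on or jammed. A switch that is not jammed can be operated without disturbing the others.

\subsection{Two examples of signed expansions}
An interval map $T$ of constant slope has (strong) matching if for each discontinuity $c$ there is an $M$ with $T^M(c^-)=T^M(c^+)$. The examples below show that for stability it also matters where the critical orbits go. Both are related to the symmetric doubling maps $S_\alpha(x)=2x-b\alpha$ on $[-1,1]$ from \cite{DK,DKM}, where $b=-1,0,1$ according as $x<-\frac12$, $|x|\le\frac12$ or $x>\frac12$.

\begin{ex}
Reitwiesner's expansions correspond to $S_{3/2}$, whose critical orbits return to the discontinuities $\pm\frac12$. They are not stable. For $n=(4^m-1)/3$ they are
\[
n=\sum_{i=0}^{m-1}2^{2i}\qquad\text{and}\qquad n+1=2^{2m-1}-\sum_{i=1}^{m-1}2^{2i-1},
\]
and these differ in $2m$ places.
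\end{ex}

\begin{ex}\label{x:booth}
Let $T(x)=gx \bmod 1$, regarded as a map of $\big[-\frac1g,1-\frac1g\big)$. At each discontinuity $c$,
\[
T(c^-)=1-\tfrac1g,\qquad T(c^+)=-\tfrac1g,\qquad T^2(c^-)=T^2(c^+)=0.
\]
So $T$ has matching, and the merged orbit stays at the fixed point $0$, in the interior of a branch. Two nearby orbits that are separated by a discontinuity therefore rejoin after two steps, and then stay near $0$ for as long as they remain close. Proposition~\ref{p:stable} turns this into stability. For $g=2$ the map $T$ is a rescaled copy of $S_2$, up to the values at the discontinuities, and it generates Booth's recoding.
\end{ex}

\subsection{Stable expansions and the infinite cube}
The following criterion is the basis of all our results.

\begin{thm}\label{t:criterion}
If $(G,S)$ has a stable expansion and a system of switches, then $(G,d_S)\simeq Q$.
\end{thm}

The proof uses four lemmas. For a metric space $M$ with a base point, let $M^{(\infty)}$ be the space of sequences in $M$ that are eventually equal to the base point, with the sum metric. An equivalence $M\simeq M_1\times M_2$, applied in every coordinate, gives
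\begin{equation}\label{q:sum}
M^{(\infty)}\simeq M_1^{(\infty)}\times M_2^{(\infty)},
\end{equation}
where the base points of $M_1$ and $M_2$ are the coordinates of the image of the base point of $M$. For $X=Q$ and $X=L$, with base point $0$, both $X\times X$ and $X^{(\infty)}$ are isometric to $X$.

\begin{lem}[cf.~\cite{Pe}]\label{l:absorb}
Let $X=Q$ or $X=L$.
\begin{itemize}
\item[(i)] If $X\simeq M\times M'$, then $X\simeq M\times X$.
\item[(ii)] If $M\simeq M'\times X$, then $M\simeq M\times X$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), \eqref{q:sum} gives $X\simeq M^{(\infty)}\times M'^{(\infty)}\simeq M\times M^{(\infty)}\times M'^{(\infty)}\simeq M\times X$. For (ii), $M\simeq M'\times X\times X\simeq M\times X$.
\end{proof}

\begin{lem}\label{l:QL}
We have $Q\simeq L$.
\end{lem}

\begin{proof}
We first split off a factor $\Z$ from $Q$. Identify $Q$ isometrically with the set of $x\in\{0,1\}^\Z$ such that $x_k=1$ for all sufficiently negative $k$ and $x_k=0$ for all sufficiently large $k$. To $x$ associate a path $p:\Z\to\Z$, defined up to a constant by $p(k)-p(k-1)=2x_k-1$. It tends to $-\infty$ in both directions. Let
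\[
U(x)=\{k\in\Z:\ p(l)<p(k-1)\text{ for all }l\ge k\}=\{u_1<u_2<\cdots\}.
\]
Then $x$ vanishes on $U(x)$, and $u_1-1$ is the last time at which $p$ is maximal. Let $f(x)$ be obtained by changing $x_{u_1}$ to $1$. This raises the path by $2$ from $u_1$ on, so the new path first attains its maximum at $u_1$, and $U(f(x))=U(x)\setminus\{u_1\}$. Hence, for $r\ge0$, $f^r$ changes exactly the coordinates $u_1,\dots,u_r$.

Let $f'$ change to $0$ the coordinate at which the path first attains its maximum. Then $f'\circ f=\mathrm{id}$. The isometric involution $(x_k)\mapsto(1-x_{-k})$ reverses paths and conjugates $f$ to $f'$. So $f\circ f'=\mathrm{id}$ as well, and $f$ is a bijection.

We claim that $f^r$ is $5$-Lipschitz for every $r\in\Z$. By the symmetry we can take $r\ge0$. Let $x$ and $y$ differ only at $j$, with $x_j=0$ and $y_j=1$. The path of $y$ is the path $p$ of $x$ raised by $2$ from $j$ on. Thus $U(y)\subseteq U(x)$, and the two sets agree to the right of $j$. If $k<k'<k''\le j$ all lie in $U(x)$, then for $l\ge j$,
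\[
p(k-1)\ge p(k''-1)+2>p(l)+2,
\]
so $k\in U(y)$. Therefore $U(x)\setminus U(y)$ has at most two elements. The sets of the first $r$ elements of $U(x)$ and of $U(y)$ then have a symmetric difference of size at most $4$, and the claim follows.

The function $t(x)=\sum_{k>0}x_k-\sum_{k\le0}(1-x_k)$ is $1$-Lipschitz and satisfies $t(f(x))=t(x)+1$. Put $Q_0=t^{-1}(0)$. Since $f$ moves each point by distance $1$, the claim shows that the mutually inverse maps $x\mapsto(f^{-t(x)}(x),t(x))$ and $(z,r)\mapsto f^r(z)$ are Lipschitz. So $Q\simeq Q_0\times\Z$.

By \eqref{q:sum} we get $Q\simeq Q_0^{(\infty)}\times L$, and Lemma~\ref{l:absorb}(ii) gives $Q\simeq Q\times L$. On the other hand, $\Z\simeq\Z\times\{0,1\}$ through $(m,\epsilon)\mapsto2m+\epsilon$, so \eqref{q:sum} gives $L\simeq L\times Q$. Hence $Q\simeq L$.
\end{proof}

\begin{lem}\label{l:stable}
If $(G,S)$ has a stable expansion, then $G\times Q\simeq Q$.
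\end{lem}

\begin{proof}
Let $K\subseteq L$ be the kernel of $\mathrm{ev}$. The map $G\times K\to L$, $(n,b)\mapsto D(n)+b$, has the inverse $b\mapsto(\mathrm{ev}(b),\,b-D(\mathrm{ev}(b)))$, and both are Lipschitz. So $L\simeq G\times K$. Lemma~\ref{l:absorb}(i) gives $L\simeq G\times L$, and Lemma~\ref{l:QL} allows us to replace $L$ by $Q$.
\end{proof}

\begin{lem}\label{l:switch}
If $(G,S)$ has a system of switches, then there are a set $Z\subseteq G$ and a bi-Lipschitz bijection $G\to Z\times Q$, $n\mapsto(z(n),x(n))$, such that $n-z(n)$ is always a sum of generators $t_j$ with distinct indices $j$.
\end{lem}

\begin{proof}
Partition $J$ into infinitely many infinite sets $J_1,J_2,\dots$ and enumerate each of them. Let $k_i(n)$ be the first $j\in J_i$ with $\pi_j(n)\ne*$, and let $x_i(n)=\pi_{k_i(n)}(n)$. By (s1) these exist and $x(n)\in Q$. Set
\[
z(n)=n-\sum_ix_i(n)\,t_{k_i(n)},\qquad Z=\{n\in G:x(n)=0\}.
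\]
By (s3), operating switches does not change which switches are jammed, so it does not change the indices $k_i$. It follows that $z(n)\in Z$ and that $n\mapsto(z(n),x(n))$ is a bijection onto $Z\times Q$ with inverse $(z,x)\mapsto z+\sum_ix_it_{k_i(z)}$.

Let $\kappa$ be a Lipschitz constant of $\pi$. The pair $(k_i,x_i)$ depends only on the restriction of $\pi$ to $J_i$. So its values at $n$ and $n'$ differ for at most $\kappa\,d_S(n,n')$ indices $i$. Writing $(z,x)$ and $(z',x')$ for the images of $n$ and $n'$, we get
\[
\|x-x'\|_1\le\kappa\,d_S(n,n'),\qquad d_S(z,z')\le(1+2\kappa)\,d_S(n,n').
\]
In the same way $k_i(z)\ne k_i(z')$ for at most $\kappa\,d_S(z,z')$ indices, so that
\[
d_S(n,n')\le(1+2\kappa)\,d_S(z,z')+\|x-x'\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
Lemma~\ref{l:switch} and Lemma~\ref{l:absorb}(ii) give $G\simeq G\times Q$, and Lemma~\ref{l:stable} gives $G\times Q\simeq Q$.
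\end{proof}

\section{Word metrics from integer bases}
Let $q_0,q_1,\dots\ge2$ be integers, set $a_0=1$ and $a_{k+1}=q_ka_k$, and let $d_{\mathbf a}$ be the word metric on $\Z$ for the generators $\mathbf a=(a_k)_{k\ge0}$. If $q_k=g$ for all $k$, then $d_{\mathbf a}=d_g$.

\subsection{Matching and stability}
Let $r_0(n)=0$, and for $k\ge1$ let $r_k(n)$ be the integer in $[-a_{k-1},a_k-a_{k-1})$ that is congruent to $n$ modulo $a_k$. Define the digits
\[
D_k(n)=\frac{r_{k+1}(n)-r_k(n)}{a_k}\in\Z.
\]
Since $r_k(n)=n$ for all large $k$, only finitely many digits are non-zero and $\sum_kD_k(n)a_k=n$. For a constant base $g$ the points $r_k(n)/g^k$, read with $k$ decreasing, form an orbit of the map $T$ from Example~\ref{x:booth}. For a mixed radix the map changes at each step, as in the random systems of \cite{DKM}, but the critical orbits always merge at $0$.

\begin{prop}\label{p:stable}
If $q_k\le q$ for all $k$, then $D$ is a stable expansion with Lipschitz constant at most $q+2$.
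\end{prop}

\begin{proof}
Compare $n$ and $n+a_j$. For $k\le j$ we have $r_k(n+a_j)=r_k(n)$. For $k>j$ we have
\[
r_k(n+a_j)=r_k(n)+a_j-\epsilon_ka_k,\qquad\epsilon_k\in\{0,1\},
\]
where $\epsilon_k=1$ if and only if
\begin{equation}\label{q:cross}
n+a_{k-1}\in[-a_j,0)+a_k\Z.
\end{equation}
This says that at level $k$ the two orbits lie at opposite ends of the interval.

Suppose that $\epsilon_l=1$ and $j<k<l$. As $a_k$ divides $a_{l-1}$, condition \eqref{q:cross} at level $l$ gives $n\in[-a_j,0)+a_k\Z$; the orbits have merged at $0$. Then
\[
n+a_{k-1}\in[a_{k-1}-a_j,\,a_{k-1})+a_k\Z\subseteq[0,\,a_k-a_j)+a_k\Z,
\]
because $a_j\le a_{k-1}\le a_k/2$. So $\epsilon_k=0$. Hence at most one $\epsilon_k$ is non-zero.

The difference $D_k(n+a_j)-D_k(n)$ equals $0$ for $k<j$, equals $1-q_j\epsilon_{j+1}$ for $k=j$, and equals $\epsilon_k-q_k\epsilon_{k+1}$ for $k>j$. The absolute values add up to at most $q+2$.
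\end{proof}

\subsection{The question of Schwartz}
The switches come from a second expansion, in which long carries do occur but only run through jammed switches.

\begin{lem}\label{l:intswitch}
If $q_k\ge4$ for all $k$, then $(\Z,\mathbf a)$ has a system of switches.
\end{lem}

\begin{proof}
Every integer has a unique finite expansion $n=\sum_ku_ka_k$ with $u_k\in\{-1,0,\dots,q_k-2\}$. Indeed, this digit set is a complete residue system modulo $q_k$, and $|m-u|/q_k<|m|$ for every integer $m\ne0$ and every digit $u$. Put $t_k=a_k$, and let $\pi_k(n)=u_k$ if $u_k\in\{0,1\}$ and $\pi_k(n)=*$ otherwise. Conditions (s1) and (s3) are immediate.

For (s2), add $a_j$ to $n$ and let $l\ge j$ be the first index with $u_l\ne q_l-2$. The digits in positions $j\le k<l$ change from $q_k-2$ to $-1$, the digit $u_l$ increases by $1$, and no other digit changes. Both $q_k-2$ and $-1$ give the symbol $*$, so $\pi$ changes at most in position $l$.
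\end{proof}

\begin{thm}\label{t:main}
If $\sup_kq_k<\infty$, then $(\Z,d_{\mathbf a})\simeq Q$. If $\sup_kq_k=\infty$, then $(\Z,d_{\mathbf a})$ is not quasi-isometric to $Q$. In particular, for all integers $g,g'\ge2$ there is a bi-Lipschitz bijection from $(\Z,d_g)$ onto $(\Z,d_{g'})$.
\end{thm}

\begin{proof}
Suppose that $q_k\le q$ for all $k$. Replacing $(a_k)$ by $(a_{2k})$ changes the metric by a factor of at most $q$ and gives radices between $4$ and $q^2$. Proposition~\ref{p:stable}, Lemma~\ref{l:intswitch} and Theorem~\ref{t:criterion} now give the first statement, and with it the last.

For the second statement we use the standard obstruction of coarse simple connectivity. Suppose that $F:(\Z,d_{\mathbf a})\to Q$ is a quasi-isometry with coarse inverse $F'$. View both spaces as graphs, and extend $F$ and $F'$ to integral $1$-chains by sending each edge to a path of bounded length. Let $\gamma$ be a closed path in $\Z$. Joining each of its vertices $v$ to $F'(F(v))$ by a path of bounded length shows that $\gamma-F'F\gamma$ is a sum of closed paths of bounded length. The cycle $F\gamma$ in the cube is a sum of squares, so $F'F\gamma$ is also a sum of closed paths of bounded length. Hence there is an $\ell$ such that every closed path in $\Z$ is, as a $1$-chain, a sum of closed paths of length at most $\ell$.

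For a closed path $\gamma$ let $b_i(\gamma)$ be the number of steps $+a_i$ minus the number of steps $-a_i$. Since $\sum_ib_i(\gamma)a_i=0$, the additive quantity
\[
w_k(\gamma)=\frac1{a_{k+1}}\sum_{i\le k}b_i(\gamma)a_i
\]
is an integer. Its absolute value is at most the length of $\gamma$ divided by $q_k$. If $q_k>\ell$, then $w_k$ vanishes on closed paths of length at most $\ell$, and hence on all closed paths. But $w_k=1$ on the path $0,a_k,2a_k,\dots,q_ka_k,0$. So $q_k\le\ell$ for all $k$.
\end{proof}

\section{Word metrics from hyperbolic matrices}
Let $A\in GL_N(\Z)$ have no eigenvalue of modulus $1$, let $e_1,\dots,e_N$ be the standard basis, and let $d_A$ be the word metric on $\Z^N$ for the generators $A^ke_l$ with $k\in\Z$ and $1\le l\le N$. The discontinuities of an expansion are now no longer points, so we have to construct sets whose boundaries behave like the critical points in Example~\ref{x:booth}.

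\subsection{Matching on the torus}
Write $\R^N=E^+\oplus E^-$ for the splitting into the expanding and the contracting subspace, and $v=v^++v^-$ accordingly. Fix a norm with $|v|=\max\{|v^+|,|v^-|\}$ and $|e_l|\le1$ for all $l$. Neither subspace contains a non-zero lattice point, so $e_1^+\notin\Z^N$. Let
\[
h=e_1^+\bmod\Z^N=-e_1^-\bmod\Z^N\ \in\T^N=\R^N/\Z^N.
\]
Choose $\delta>0$ such that all non-zero vectors in $\Z^N$ and all vectors in $e_1^++\Z^N$ have norm at least $100\delta$; in particular $\delta\le\frac1{100}$. Put $\lambda=\delta/10$ and choose a positive power $B$ of $A$ with $|B^{-1}v|\le\lambda|v|$ on $E^+$ and $|Bv|\le\lambda|v|$ on $E^-$. Let $S$ be the family of generators $B^ke_l$. Each $A^ke_l$ is a bounded combination of these, so $d_S$ and $d_A$ agree up to a bounded factor. We write $V(c,\rho)$ for the closed ball in $\T^N$ with centre $c$ and radius $\rho$.

The construction in the next lemma resembles that of nice sets in one-dimensional dynamics, see \cite{RL}.

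\begin{lem}\label{l:nice}
For each $c\in\R^N$ there is a set $U_c$ with $V(c,\delta)\subseteq U_c\subseteq V(c,2\delta)$, such that the following hold for all $m\ge1$, $\theta\in\T^N$ and $\epsilon,\epsilon'\in\{0,1\}$.
\begin{itemize}
\item[(i)] If $B^m\theta\in V(c+\epsilon h,4\delta)$, $w\in E^+$ and $|w-(\epsilon'-\epsilon)e_1^+|\le\delta$, then $\theta\in U_c$ if and only if $\theta+B^{-m}w\in U_c$.
\item[(ii)] The same is true with $B^{-1}$, $E^-$ and $-e_1^-$ in place of $B$, $E^+$ and $e_1^+$.
\end{itemize}
\end{lem}

\begin{proof}
For $m\ge1$ let $Y_m$ be the set of $y\in\Z^N+c-B^mc$ with $|y^-|\le5\delta$. For $y\in Y_m$ define the \emph{cluster}
\[
C_{m,y}=\big\{v\in E^+:\ \mathrm{dist}\big(B^mv,\{y^+,y^++e_1^+\}\big)\le5\delta\big\},
\]
and define $\hat C_{m,y}$ in the same way with $6\delta$ in place of $5\delta$. If $y\ne y'$ in $Y_m$, then each of the vectors $y-y'$ and $y-y'\pm e_1^+$ has norm at least $100\delta$ and $E^-$-part of norm at most $10\delta$. So its $E^+$-part has norm at least $100\delta$. Hence, for fixed $m$, the sets $\hat C_{m,y}$ are pairwise disjoint.

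Let $\phi_m:E^+\to E^+$ map each $\hat C_{m,y}$ to the point $B^{-m}y^+$ and fix all other points. Then $|B^m(\phi_m(v)-v)|\le2$. For $0\le i\le M$ put $\Phi_{i,M}=\phi_{i+1}\circ\cdots\circ\phi_M$, with $\Phi_{M,M}=\mathrm{id}$. Summing the displacements gives
\begin{equation}\label{q:displace}
|B^i(\Phi_{i,M}(v)-v)|\le\frac{2\lambda}{1-\lambda}\le\frac\delta2.
\end{equation}
If $v,v'\in C_{m,y}$ and $M\ge m$, then \eqref{q:displace} shows that $\Phi_{m,M}$ maps both points into $\hat C_{m,y}$. They are merged by $\phi_m$, so $\Phi_{0,M}(v)=\Phi_{0,M}(v')$.

Consider the equivalence relation on $E^+$ generated by lying in a common cluster. Equivalent points have the same image under $\Phi_{0,M}$ for all large $M$, so by \eqref{q:displace} their distance is at most $\delta$. Let $U^+$ be the set of points equivalent to a point of norm at most $\delta$. Then all points of $U^+$ have norm at most $2\delta$, and each cluster is contained in $U^+$ or disjoint from it. Define $U^-\subseteq E^-$ symmetrically, and let $U_c$ be the image of $c+U^++U^-$ in $\T^N$.

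We prove (i); the proof of (ii) is symmetric. We have $|B^{-m}w|\le\delta$, and we can assume that one of the two points lies in $U_c$. Then $\theta=c+v\bmod\Z^N$ with $|v|\le3\delta$. The vectors $v$ and $v+B^{-m}w$ have norm at most $4\delta$ and the same $E^-$-part, so it is enough to show that $v^+$ and $v^++B^{-m}w$ lie in a common cluster. By assumption there is a $y\in\Z^N+c-B^mc$ with
\[
|B^mv-y-\epsilon e_1^+|\le4\delta.
\]
Taking $E^-$-parts gives $|y^-|\le4\delta+3\lambda\delta\le5\delta$, so $y\in Y_m$. Taking $E^+$-parts shows that $B^mv^+$ is within $4\delta$ of $y^++\epsilon e_1^+$, and that $B^mv^++w$ is within $5\delta$ of $y^++\epsilon'e_1^+$. So both points lie in $C_{m,y}$.
\end{proof}

As in the arithmetic coding of toral automorphisms (see \cite{Sc}), we attach to $n\in\Z^N$ the homoclinic orbit
\[
\theta_j(n)=B^{-j}n^+\bmod\Z^N=-B^{-j}n^-\bmod\Z^N,\qquad j\in\Z.
\]
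It is additive in $n$, satisfies $B\theta_{j+1}(n)=\theta_j(n)$, and tends to $0$ as $|j|\to\infty$. For a generator $s=B^ke_l$ and $j\ne k$, the point $\theta_j(s)$ has the lift
\begin{equation}\label{q:sigma}
\sigma_j=\begin{cases}B^{k-j}e_l^+,&j>k,\\-B^{k-j}e_l^-,&j<k,\end{cases}\qquad\text{with }|\sigma_j|\le\lambda.
\end{equation}
Note also that $B^mh\in V(0,\lambda)$ for all $m\ne0$. The next lemma takes the place of the bound on the $\epsilon_k$ in Proposition~\ref{p:stable}.

\begin{lem}\label{l:three}
Let $c\in\R^N$, $\epsilon\in\{0,1\}$, $n\in\Z^N$ and $s\in S$. There are at most three indices $j$ for which exactly one of $\theta_j(n)$ and $\theta_j(n+s)$ lies in $U_c+\epsilon h$.
\end{lem}

\begin{proof}
Let $s=B^ke_l$ and suppose that $i$ and $j$ are two such indices with $k<i<j$. Then $\theta_i(n)\in V(c+\epsilon h,3\delta)$. Put $m=j-i$, $\theta=\theta_j(n)-\epsilon h$ and $w=\sigma_i$. We have
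\[
B^m\theta=\theta_i(n)-\epsilon B^mh\in V(c+\epsilon h,4\delta)\qquad\text{and}\qquad\theta+B^{-m}w=\theta_j(n+s)-\epsilon h.
\]
Lemma~\ref{l:nice}(i) with $\epsilon'=\epsilon$ contradicts the choice of $j$. So there is at most one such index above $k$. By Lemma~\ref{l:nice}(ii) there is at most one below $k$.
\end{proof}

\subsection{Hyperbolic matrices and Pisot recurrences}

\begin{thm}\label{t:toral}
For every $A\in GL_N(\Z)$ without eigenvalues of modulus $1$ we have $(\Z^N,d_A)\simeq Q$.
\end{thm}

\begin{proof}
We verify the conditions of Theorem~\ref{t:criterion} for $S$. Choose $c_1=0,c_2,\dots,c_P\in\R^N$ such that the balls $V(c_p,\delta)$ cover $\T^N$. Given $n$ and $j$, take the least $p$ with $\theta_j(n)\in U_{c_p}$, and let $r_j(n)$ be the lift of $\theta_j(n)$ within distance $2\delta$ of $c_p$. Set
\[
D_j(n)=Br_{j+1}(n)-r_j(n)\in\Z^N.
\]
These vectors are uniformly bounded. For large $j$ we have $r_j(n)=B^{-j}n^+$, and for large $-j$ we have $r_j(n)=-B^{-j}n^-$. So only finitely many $D_j(n)$ are non-zero, and the sum $\sum_jB^jD_j(n)$ telescopes to $n^++n^-=n$. The coordinates of the $D_j(n)$ thus form an expansion of $n$.

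Let $s=B^ke_l$. By Lemma~\ref{l:three}, for all but at most $3P+1$ indices $j$ we have $j\ne k$ and the same $p$ is chosen for $n$ and for $n+s$. For such $j$ the vector $r_j(n+s)-r_j(n)$ has norm at most $4\delta$ and is a lift of $\theta_j(s)$, so it equals $\sigma_j$. If this holds for both $j$ and $j+1$, then by \eqref{q:sigma}
\[
D_j(n+s)-D_j(n)=B\sigma_{j+1}-\sigma_j=0.
\]
Hence at most $6P+2$ of the bounded vectors $D_j$ change, and the expansion is stable.

For the switches let $J=\Z$ and $t_j=B^je_1$. The sets $U_0$ and $U_0+h$ are disjoint. Put $\pi_j(n)=\epsilon$ if $\theta_j(n)\in U_0+\epsilon h$ with $\epsilon\in\{0,1\}$, and $\pi_j(n)=*$ otherwise. Then (s1) holds because $\theta_j(n)\to0$, and (s2) follows from Lemma~\ref{l:three}. As $\theta_k(t_k)=h$, we have $\pi_k(n)=0$ if and only if $\pi_k(n+t_k)=1$. Assume this is the case, and let $j>k$, $m=j-k$ and $\epsilon\in\{0,1\}$. The point $\theta=\theta_j(n)-\epsilon h$ satisfies
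\[
B^m\theta\in V(0,3\delta)\qquad\text{and}\qquad\theta+B^{-m}e_1^+=\theta_j(n+t_k)-\epsilon h.
\]
Lemma~\ref{l:nice}(i), applied with $w=e_1^+$ and the pair $(0,1)$, gives $\pi_j(n+t_k)=\pi_j(n)$. For $j<k$ we use part (ii) with $w=-e_1^-$. This proves (s3).
\end{proof}

Theorem~\ref{t:toral} applies to the ring $\Z[\beta]$ with generators $\beta^k$, $k\in\Z$, for any algebraic unit $\beta$ without conjugates on the unit circle. For Pisot units it also gives a result on the integers, which covers the Fibonacci, Pell and Tribonacci numbers.

\begin{thm}\label{t:pisot}
Let $(F_k)_{k\ge0}$ be a sequence of integers with greatest common divisor $1$ that satisfies the linear recurrence given by the minimal polynomial of a Pisot unit $\beta$. Let $d_F$ be the word metric on $\Z$ for the generators $F_k$. Then $(\Z,d_F)\simeq Q$.
\end{thm}

\begin{proof}
Identify $\Z[\beta]$ with $\Z^N$ through $e_l=\beta^{l-1}$ and let $A$ be multiplication by $\beta$, so that $\dim E^+=1$. There is a surjective homomorphism $\psi:\Z^N\to\Z$ with $\psi(\beta^k)=F_k$ for $k\ge0$. Its linear extension does not vanish on $E^+$. Otherwise $F_k\to0$, and the sequence would be zero. So $|F_k|\to\infty$, and the projection to $E^-$ maps $\ker\psi$ injectively onto a lattice. It follows that there are an $R$ and a map $\iota:\Z\to\Z^N$ with $\psi\circ\iota=\mathrm{id}$ and $|\iota(m)^-|\le R$. It also follows that a subset of $\ker\psi$ with bounded $E^-$-parts is finite. The vectors $\iota(m+F_k)-\iota(m)-\beta^k$ form such a subset, so $\iota$ is Lipschitz from $d_F$ to $d_S$.

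Apply Lemma~\ref{l:switch} to the switches of Theorem~\ref{t:toral} with indices $j\ge1$ only. Then $|n^--z(n)^-|\le\sum_{j\ge1}\lambda^j\le1$. The set
\[
W=\{n\in\Z^N:|z(n)^-|\le R+1\}
\]
contains $\iota(\Z)$ and has bounded $E^-$-parts, so $n-\iota(\psi(n))$ takes finitely many values on $W$. By construction $W\simeq Z'\times Q$ for a subset $Z'\subseteq Z$, and hence $W\simeq W\times Q$.

There is a $j_0$ such that $|B^{-j}n^-|\le\delta$ for all $n\in W$ and $j\le j_0$. So $D_j(n)=0$ for $n\in W$ and $j<j_0$. Each integer $\psi(B^je_l)$ with $j\ge j_0$ is a term $F_k$ or lies in a fixed finite set, so we can fix expansions of bounded weight for all of them in the generators $F_k$. Substituting these in $\psi(\sum_jB^jD_j(n))$ gives a Lipschitz map $D':W\to L$ with $\sum_kD'_k(n)F_k=\psi(n)$. Therefore $D'\circ\iota$ is a stable expansion for the generators $F_k$. Moreover, $\psi$ is Lipschitz on $W$, so $\iota:(\Z,d_F)\to W$ is a quasi-isometry. Writing $\sim$ for quasi-isometry and using Lemma~\ref{l:stable}, we obtain
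\[
(\Z,d_F)\sim W\simeq W\times Q\sim(\Z,d_F)\times Q\simeq Q.
\]

It remains to replace the resulting quasi-isometry $f:\Z\to Q$ by a bijection, in the spirit of \cite{Wh}. Call $m\in\Z$ and $x\in Q$ compatible if $\|f(m)-x\|_1\le\rho$. In both spaces every ball of radius $1$ is infinite, so for large $\rho$ each point is compatible with infinitely many points of the other space. As both spaces are countable, a back-and-forth construction gives a bijection consisting of compatible pairs. It is a quasi-isometry, and it is bi-Lipschitz because distinct points have distance at least $1$.
\end{proof}

\section{Final remarks}

\subsection{Remarks on the bijections}
The bijection between $(\Z,d_2)$ and $(\Z,d_3)$ is a composition of explicit maps. It cannot be additive, since $\pm\mathrm{id}$ are excluded by \cite{Na2}. We have not tried to optimise its distortion. The second half of the proof of Theorem~\ref{t:main} shows that the least distortion of a bijection between $(\Z,d_g)$ and $Q$ tends to infinity with $g$, and it would be interesting to know at what rate.

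\subsection{Remarks on other generating sets}
Our proofs rely on the fact that a generator is felt only exponentially weakly at distant levels. This fails for the powers of a Salem number, and we do not know whether they give a space quasi-isometric to $Q$. We also do not know this for the integers with the generators $2^i3^j$, where the levels form a two-dimensional array.

\end{document}
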